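\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\area}{area}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bM}{\overline{M}}
\newcommand{\bW}{\overline{W}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title[Uniqueness of Ferrari--Martin queues]{The uniqueness of Ferrari--Martin queues for the multispecies exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferrari and Martin used queues to construct the stationary distribution of the multispecies totally asymmetric simple exclusion process (TASEP) on a ring. In 2011, Arita, Ayyer, Mallick, and Prolhac showed that a queue intertwines the Markov matrices of two TASEPs which differ by the splitting of one species. They conjectured that, up to a scalar, no other intertwining matrix has the same single-site zeros. In this article we prove their uniqueness conjecture for all ring sizes and all sectors, under a weaker vanishing hypothesis. We also show that the queue matrix is injective, so that it lifts every eigenvector. For all but finitely many values of the asymmetry parameter, we deduce uniqueness and injectivity in the partially asymmetric case. Our proof grades pairs of states by an area statistic, and determines the term of lowest area by a computation in exterior powers of spaces of polynomials.
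\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

In the \emph{multispecies totally asymmetric simple exclusion process} (TASEP), particles of several ranks move around a ring, and a particle may overtake any neighbor of lower priority. The stationary distribution for two species was found by Derrida, Janowsky, Lebowitz, and Speer \cite{DJLS}, and was described combinatorially by Angel \cite{Angel}. Ferrari and Martin \cite{FM} solved the general case with a sequence of queues, each of which adds one species. Their construction was turned into a matrix product in \cite{EFM}, and was extended to the partially asymmetric process in \cite{PEM, Martin}.

Queues carry information about the dynamics as well. Arita, Kuniba, Sakai, and Sawabe \cite{AKSS} showed that the spectrum of the process contains the spectrum of the process obtained by merging two consecutive species. Arita, Ayyer, Mallick, and Prolhac \cite{AAMP1} went in the opposite direction. For each way of splitting a species in two, they built a matrix $\Psi$ from a generalized queue and proved that it intertwines the two Markov matrices. Their \emph{commutativity conjecture}, that successive splittings may be performed in any order, was proved by Aas, Grinberg, and Scrimshaw \cite{AGS}. Their \emph{uniqueness conjecture} says that $\Psi$ is singled out among all intertwining matrices by some obvious zeros. To our knowledge it has remained open. Aas \cite{Aas} raised the related question of how to choose such an intertwining matrix for chains attached to other Weyl groups.

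The purpose of this article is to prove the uniqueness conjecture. We establish the following facts.
\begin{enumerate}
\item Every intertwining matrix with the prescribed zeros is a multiple of $\Psi$. Only the zeros involving the two newly created species are needed.
\item The matrix $\Psi$ is injective. Thus no eigenvector is lost when it is lifted from one process to the other.
\item For the partially asymmetric process with generic asymmetry, there is at most one intertwining matrix with these zeros up to a scalar, and it is injective.
\end{enumerate}
We now give the definitions needed to state these results.

\subsection{The multispecies TASEP}

We follow the conventions of \cite{AAMP1}. The sites of the ring are $1,\dots,L$, read modulo $L$, and \emph{bond $i$} joins site $i$ to site $i+1$. We write $\sigma_i$ for the exchange of these two sites, and $[P]$ for $1$ or $0$ according to whether the statement $P$ is true or false.

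\begin{definition}
A \emph{sector} is a sequence $(m_1,\dots,m_{N+1})$ of positive integers with sum $L$. We set $s_a=m_1+\dots+m_a$. Let $W$ be the set of words $j=j_1\cdots j_L$ in which each letter $a$ occurs $m_a$ times. Define the \emph{sorting operator} $e_i$ by
\[
e_i j=\begin{cases}\sigma_i j&\text{if } j_i<j_{i+1},\\ j&\text{otherwise,}\end{cases}
\]
and extend it linearly to $\C W$. The \emph{multispecies TASEP} is the continuous-time Markov chain on $W$ with Markov matrix
\[
M=\sum_{i=1}^L(e_i-1).
\]
\end{definition}

Thus small letters move to the right, and the letter $N+1$ may be regarded as a hole. It is well known that this chain is irreducible: any word can be reached from any other by applying sorting operators.

\begin{definition}
Suppose $N\geq 1$, and fix $n$ with $1\le n\le N$. For $j\in W$, let $\bar j$ be the word obtained by subtracting $1$ from each letter greater than $n$, so that the species $n$ and $n+1$ are merged. Let $\bW$ be the set of these words, and let $\bM$ be the Markov matrix of the TASEP on $\bW$. A \emph{conjugation matrix} is a linear map $\psi:\C\bW\to\C W$ such that
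\begin{equation}\label{eq:conj}
M\psi=\psi\bM .
\end{equation}
We denote the entries of $\psi$ by $\psi(j,k)$, where $j\in W$ and $k\in\bW$.
\end{definition}

\subsection{Queues}

The next construction is due to Ferrari and Martin \cite{FM} for $n=N$, and to \cite{AAMP1} in general.

\begin{definition}\label{def:queue}
Let $B$ be a set of $s_n$ sites, which we call \emph{black}; the remaining sites are \emph{white}. Given $k\in\bW$, we define a word $Q_Bk\in W$ as follows.
\begin{itemize}
\item For $a=1,2,\dots,n-1$ in turn, each letter $a$ of $k$ claims the nearest unclaimed black site weakly to its left, and labels it $a$. The black sites left unclaimed are labeled $n$.
\item For $a=N,N-1,\dots,n+1$ in turn, each letter $a$ of $k$ claims the nearest unclaimed white site weakly to its right, and labels it $a+1$. The white sites left unclaimed are labeled $n+1$.
\end{itemize}
The searches wrap around the ring. By Lemma \ref{lem:cycle} below, the order in which equal letters make their claims does not matter. The \emph{queue matrix} is
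\[
\Psi=\sum_{|B|=s_n}Q_B .
\]
\end{definition}

\begin{example}
Take the sector $(2,2,2,2)$ with $n=2$, and let $B=\{2,3,6,7\}$ and $k=13221232$. The letters $1$ at sites $1$ and $5$ claim the black sites $7$ and $3$. The letters $3$ at sites $2$ and $7$ claim the white sites $4$ and $8$. Therefore $Q_Bk=32143214$.
\end{example}

The following result is from \cite{AAMP1}. We include a short proof in Section \ref{sec:local}, since we need the local relations behind it.

\begin{proposition}\label{prop:exist}
The queue matrix $\Psi$ is a conjugation matrix, and $\Psi(j,\bar j)=1$ for all $j\in W$. Moreover, $\psi=\Psi$ satisfies
\begin{equation}\label{eq:strong}
\psi(j,k)=0\quad\text{if } k_i<j_i\le n \text{ or } n<j_i\le k_i \text{ for some site } i.
\end{equation}
\end{proposition}

In the matrix product formula of \cite{AAMP1}, the entry $\Psi(j,k)$ is the trace of a product of operators $a_{j_ik_i}$, and \eqref{eq:strong} lists the operators which are zero.

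\subsection{The main results}

Conjugation matrices are far from unique, since we may multiply $\Psi$ on the right by any matrix commuting with $\bM$. The uniqueness conjecture asserts that \eqref{eq:strong} removes all of this freedom.

\begin{conjecture}[{\cite[Section 4.3]{AAMP1}}]\label{conj}
A conjugation matrix satisfying \eqref{eq:strong} is unique up to a scalar.
\end{conjecture}

We will use only the cases $j_i=n$ and $j_i=n+1$ of \eqref{eq:strong}.

\begin{definition}
A matrix $\psi:\C\bW\to\C W$ is \emph{admissible} if $\psi(j,k)=0$ whenever there is a site $i$ such that
\[
j_i=n\text{ and }k_i<n,\qquad\text{or}\qquad j_i=n+1\text{ and }k_i>n.
\]
\end{definition}

\begin{theorem}\label{thm:main}
For every sector and every $n$, each admissible conjugation matrix is a scalar multiple of $\Psi$. In particular, Conjecture \ref{conj} is true.
\end{theorem}

Note that we do not assume that $\psi$ is nonnegative, that it commutes with rotation of the ring, or that it has a matrix product form.

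\begin{remark}
When $n=N$, we may think of $k$ as a sequence of arriving customers, of $B$ as the set of service times, and of the letters $N$ in $j$ as unused services. Admissibility then says that a service is never unused at the moment of an arrival. By Theorem \ref{thm:main}, this one requirement and \eqref{eq:conj} force the entire Ferrari--Martin rule, including the priorities among customers and the uniform distribution of $B$.
\end{remark}

If $v$ is an eigenvector of $\bM$, then $\Psi v$ is an eigenvector of $M$ provided that $\Psi v\neq0$. This proviso appears in \cite{AAMP1}, and our second result shows that it always holds.

\begin{theorem}\label{thm:inj}
The queue matrix $\Psi$ is injective. Hence it sends each eigenvector of $\bM$ to an eigenvector of $M$, and each Jordan chain to a Jordan chain of the same length.
\end{theorem}

In the \emph{partially asymmetric} process, we also exchange $j_i$ and $j_{i+1}$ at rate $t$ when $j_i>j_{i+1}$. Let $M(t)$ and $\bM(t)$ be the corresponding Markov matrices.

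\begin{cor}\label{cor:t}
Fix a sector and $n$. There is a finite set of nonzero algebraic numbers such that for all $t\in\C$ outside this set, the admissible solutions of $M(t)\psi=\psi\bM(t)$ form a space of dimension at most one, and every nonzero admissible solution is injective.
\end{cor}

\subsection{Pairs of words and the removal of species}

We regard a matrix $\psi$ as a function on \emph{pairs} $(j,k)\in W\times\bW$, and we picture a pair as a cyclic sequence of \emph{columns} $\binom{j_i}{k_i}$. Set $D_i\psi=e_i\psi-\psi e_i$ and $D=\sum_iD_i$, so that \eqref{eq:conj} reads $D\psi=0$. Explicitly,
\begin{equation}\label{eq:D}
\begin{aligned}
(D_i\psi)(j,k)={}&[j_i>j_{i+1}]\,\psi(\sigma_ij,k)-[k_i<k_{i+1}]\,\psi(j,\sigma_ik)\\
&-\big([j_i<j_{i+1}]-[k_i<k_{i+1}]\big)\,\psi(j,k).
\end{aligned}
\end{equation}

We will repeatedly use the \emph{mirror symmetry}
\[
j^*_i=N+2-j_{L+1-i},\qquad k^*_i=N+1-k_{L+1-i},\qquad n^*=N+1-n,
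\]
which reverses the sector. It turns $e_i$ into $e_{L-i}$ and commutes with $j\mapsto\bar j$. It also interchanges the colors black and white, the two rules of Definition \ref{def:queue}, and the two conditions for admissibility.

We prove uniqueness by removing species from the problem. For this we have to allow a nonnegative eigenvalue.

\begin{theorem}\label{thm:theta}
Let $\theta\ge0$ be real, and let $\psi$ be a nonzero admissible matrix with $D\psi=\theta\psi$. Then $\theta=0$, and $\psi(j,\bar j)$ is a nonzero number which does not depend on $j$.
\end{theorem}

Most of our work goes into the following reduction.

\begin{proposition}\label{prop:reduce}
Let $n\ge2$. If Theorem \ref{thm:theta} holds for the splitting of species $1$ in the sector $(m_n,\dots,m_{N+1})$, then it holds for the splitting of species $n$ in the sector $(m_1,\dots,m_{N+1})$.
\end{proposition}

Granting this, we can finish the argument.

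\begin{proof}[Proof of Theorem \ref{thm:theta}]
If $N=1$, then $\bW$ consists of one word, and $\psi$ is a vector with $M\psi=\theta\psi$. The eigenvalues of a Markov matrix have nonpositive real part, so $\theta=0$. The one-species TASEP on a ring is irreducible with uniform stationary distribution, so $\psi$ is constant.

Proposition \ref{prop:reduce} now gives the theorem whenever $n=N$. Mirror symmetry gives it whenever $n=1$. A second application of Proposition \ref{prop:reduce} gives it for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi$ be an admissible conjugation matrix and fix $j\in W$. By Proposition \ref{prop:exist}, $\psi-\psi(j,\bar j)\Psi$ is an admissible conjugation matrix which vanishes at $(j,\bar j)$. By Theorem \ref{thm:theta}, it is zero.
\end{proof}

The remaining sections are arranged as follows. Section \ref{sec:local} describes how queues interact with a single bond, and proves Proposition \ref{prop:exist} and Theorem \ref{thm:inj}. In Section \ref{sec:area} we introduce the area of a pair, and determine the term of lowest area in an admissible solution. In Section \ref{sec:reduce} we derive an equation for this term and use it to prove Proposition \ref{prop:reduce}. Section \ref{sec:t} treats the partially asymmetric process.

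\section{Local relations for queues: the proofs of Proposition \ref{prop:exist} and Theorem \ref{thm:inj}}\label{sec:local}

We first describe the unclaimed sites without reference to an algorithm. Let $A$ and $B$ be sets of sites with $|A|<|B|$. Put $\xi_x=[x\in B]-[x\in A]$, extended periodically to $x\in\Z$, and let
\[
U(A,B)=\{x:\ \xi_x+\xi_{x+1}+\dots+\xi_{x+r}>0\text{ for all }r\ge0\}.
\]
Since the sum over a period is positive, it is enough to check $r<L$. Note that $U(A,B)\subseteq B\setminus A$. The next statement is a form of the cycle lemma \cite{DM}.

\begin{lemma}\label{lem:cycle}
Let the sites of $A$, in any order, each claim the nearest unclaimed site of $B$ weakly to their left. Then the set of sites of $B$ left unclaimed is $U(A,B)$.
\end{lemma}

\begin{proof}
Suppose $x\in B$ is left unclaimed, and let $r<L$. Each site of $A$ in $[x,x+r]$ claims a site of $B$ in $[x+1,x+r]$. Hence $x\in U(A,B)$.

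Now choose $S:\Z\to\Z$ with $S(x+1)-S(x)=\xi_x$. This function grows by $|B|-|A|$ over a period, and it is strictly increasing on the periodic extension of $U(A,B)$. So $|U(A,B)|\le|B|-|A|$, which is the number of unclaimed sites.
\end{proof}

Write $Q_BA=B\setminus U(A,B)$. For $j=Q_Bk$, Lemma \ref{lem:cycle} gives
\begin{equation}\label{eq:level}
\{x:j_x\le a\}=Q_B\{x:k_x\le a\}\qquad\text{for } a<n.
\end{equation}

\begin{lemma}\label{lem:local}
If the sites $i$ and $i+1$ have the same color, then $Q_Be_i=e_iQ_B$. If $i$ is black and $i+1$ is white, then $Q_Be_i=Q_B$ and $Q_{\sigma_iB}\,e_i=e_iQ_B$.
\end{lemma}

\begin{proof}
A word $j$ is determined by the sets $\{x:j_x\le a\}$. The operator $e_i$ acts on each such set by moving an element from $i$ to $i+1$, if $i+1$ is not already in the set. So we may check the identities one set at a time. For $a=n$ the set is $B$, and the identities are clear. By mirror symmetry it remains to treat $a<n$. In view of \eqref{eq:level}, we must prove the same identities for the maps $A\mapsto Q_BA$.

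Let $\tau\leq0$ be the least partial sum of $\xi_{i+2},\xi_{i+3},\dots$, including the empty sum. Suppose we replace $(\xi_i,\xi_{i+1})$ by another pair with the same sum and the same value of $\min(0,\xi_i,\xi_i+\xi_{i+1})$. This does not change $\tau$, and it does not change whether a site other than $i$ and $i+1$ lies in $U$. Every replacement below is of this kind, so we only have to examine the sites $i$ and $i+1$.

\emph{Both sites are white.} If $e_iA\ne A$, then $(-1,0)$ is replaced by $(0,-1)$. Neither site lies in $Q_BA$ or $Q_Be_iA$, so $Q_Be_iA=Q_BA=e_iQ_BA$.

\emph{Both sites are black.} If $e_iA\neq A$, then $(0,1)$ is replaced by $(1,0)$. When $\tau<0$, neither site lies in $U$ before or after. When $\tau=0$, only $i+1$ lies in $U$ before, and only $i$ lies in $U$ after. In both cases $Q_Be_iA=e_iQ_BA$. If instead $e_iA=A$, then $i+1\in U$ implies $i+1\notin A$, hence $i\notin A$, hence $i\in U$. So $e_i$ fixes $Q_BA$.

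\emph{Site $i$ is black and site $i+1$ is white.} If $e_iA\neq A$, then $(0,0)$ is replaced by $(1,-1)$, and neither site lies in $U$ before or after. This proves $Q_Be_i=Q_B$. For the last identity we may therefore assume $e_iA=A$. Passing from $B$ to $\sigma_iB$ then makes one of the replacements
\[
(1,0)\to(0,1),\qquad(1,-1)\to(0,0),\qquad(0,-1)\to(-1,0).
\]
In the first case the black site lies in $U$ exactly when $\tau=0$, both before and after. In the other two cases it never lies in $U$. Hence $Q_{\sigma_iB}A=e_iQ_BA$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Summing the identities of Lemma \ref{lem:local} over $B$ gives
\[
e_i\Psi-\Psi e_i=\sum_B\big([i+1\in B]-[i\in B]\big)\,Q_B .
\]
The sum of the right-hand side over $i$ telescopes, so $D\Psi=0$.

Since $A\cap B\subseteq Q_BA$, equation \eqref{eq:level} shows that $j_x\le k_x$ at every black site of $j=Q_Bk$. Together with its mirror image, this is \eqref{eq:strong}. Finally, $Q_BA=A$ when $A\subseteq B$. So $Q_B\bar j=j$ for $B=\{x:j_x\le n\}$, and no other $B$ can produce $j$. Thus $\Psi(j,\bar j)=1$.
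\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
Let $\mathcal R$ be the row space of $\Psi$. A word $j$ determines its set of black sites, so the matrices $Q_B$ have their nonzero entries in disjoint sets of rows. Hence $\mathcal R$ is the sum of their row spaces. By Lemma \ref{lem:local}, each product $Q_Be_i$ equals $e_iQ_B$, $Q_B$, or $e_iQ_{\sigma_iB}$. It follows that $\mathcal R e_i\subseteq\mathcal R$.

Let $j$ be the weakly increasing word, so that $B=[1,s_n]$, and suppose $Q_Bk=j$. Fix $a<n$ and put $A=\{x:k_x\le a\}$. By \eqref{eq:level}, $U(A,B)=[s_a+1,s_n]$, so $A$ avoids this interval. Since $s_n\in U(A,B)$, we also have $\xi_{s_n}+\dots+\xi_L>0$, so $A$ avoids $[s_n+1,L]$. Therefore $A=[1,s_a]$. This and its mirror image show that $k=\bar j$. So row $j$ of $\Psi$ is the coordinate row vector $\delta_{\bar j}$.

If $k_i>k_{i+1}$, then $\delta_ke_i=\delta_k+\delta_{\sigma_ik}$. Hence $\mathcal R$ contains $\delta_k$ for every word $k$ from which the TASEP can reach $\bar j$. By irreducibility this includes all $k\in\bW$, so $\Psi$ has full column rank.
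\end{proof}

\section{The term of lowest area}\label{sec:area}

Throughout this section and the next, $n\ge2$ and $\psi$ is a nonzero admissible matrix with $D\psi=\theta\psi$. Note that $L\ge3$.

We call a letter \emph{light} if it is less than $n$, and \emph{heavy} otherwise. Each word in $W$ or $\bW$ has $\ell=s_{n-1}\geq1$ light letters. A \emph{wall} of a pair $(j,k)$ is a site $x$ with $j_x=n$. There are $c=m_n$ walls, and $1\le c<L$. The pair is \emph{blocked} if $k_x$ is light for some wall $x$. Since $\psi$ is admissible, it vanishes on blocked pairs.

The pair is \emph{flat} if $j$ and $k$ have their light letters at the same sites. In a flat pair each column is either light or heavy, and a flat pair is never blocked.

\begin{definition}
The \emph{height function} of a pair $(j,k)$ is the unique function $H:\Z/L\Z\to\Q$ with
\[
H(i)-H(i-1)=[j_i<n]-[k_i<n]\qquad\text{and}\qquad\sum_{x\text{ a wall}}H(x-1)=0 .
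\]
We set $\area(j,k)=\sum_iH(i)$. Let $a_0$ be the least area of a pair on which $\psi$ is nonzero. The \emph{term of lowest area} is the function $g$ which agrees with $\psi$ on pairs of area $a_0$ and is zero elsewhere.
\end{definition}

Flat pairs have area $0$. The goal of this section is the following description of $g$.

\begin{proposition}\label{prop:flat}
The function $g$ is supported on flat pairs, and it agrees with $\psi$ on all flat pairs. Its value on a flat pair does not change when we exchange a light column with an adjacent heavy column.
\end{proposition}

We begin by finding which terms of \eqref{eq:D} raise the area.

\begin{lemma}\label{lem:area}
Let $u=(j,k)$ be any pair. Let $v$ be an unblocked pair which is either $(\sigma_ij,k)$ with $j_i>j_{i+1}$, or $(j,\sigma_ik)$ with $k_i<k_{i+1}$. Then $\area(v)=\area(u)+1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $v=(\sigma_ij,k)$ and $j_i>n>j_{i+1}$;
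\item[(b)] $v=(\sigma_ij,k)$, $j_i=n>j_{i+1}$, and $k_i<n$;
\item[(c)] $v=(j,\sigma_ik)$ and $k_i<n\le k_{i+1}$.
\end{enumerate}
In every other case, $\area(v)\le\area(u)$.
\end{lemma}

\begin{proof}
Let $H$ be the height function of $u$. First suppose that the exchange involves one light and one heavy letter. Up to an additive constant, the height function of $v$ is obtained from $H$ by adding $1$ to $H(i)$.

In cases (a) and (c) the walls do not move and $i+1$ is not a wall; in case (c) this is because $v$ is unblocked. So the constant is zero and the area rises by $1$.

The remaining possibility is that $v=(\sigma_ij,k)$ and $j_i=n>j_{i+1}$. Here a wall moves from $i$ to $i+1$. Its contribution to the normalizing sum changes from $H(i-1)$ to
\[
H(i)+1=H(i-1)+1-[k_i<n].
\]
If $k_i<n$, the constant is again zero, and we are in case (b). If $k_i\geq n$, the constant is $-1/c$, and the area changes by $1-L/c<0$.

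Now suppose that both exchanged letters are light, or both are heavy. Then the increments of $H$ do not change. The walls change only if $v=(\sigma_ij,k)$ and $j_i>j_{i+1}=n$, in which case a wall moves from $i+1$ to $i$. Since $v$ is unblocked, we then have $k_i\ge n$, and so $H(i)=H(i-1)$. Thus the area does not change.
\end{proof}

Evaluate $D\psi=\theta\psi$ at a pair $(j,k)$ of area $a_0-1$. By Lemma \ref{lem:area} and the minimality of $a_0$, only the terms of types (a), (b), and (c) can be nonzero. We obtain
\begin{equation}\label{eq:lead}
\sum_{i\text{ of type (a) or (b)}}g(\sigma_ij,k)=\sum_{i\text{ of type (c)}}g(j,\sigma_ik),
\end{equation}
where the types refer to the inequalities in Lemma \ref{lem:area}. If $(j,k)$ has any other area, then every term of \eqref{eq:lead} is zero. So \eqref{eq:lead} holds for all pairs, blocked or not.

\begin{lemma}\label{lem:wall}
Suppose that $x$ is a wall of $(j,k)$, and that $k_x$ is heavy and $k_{x+1}$ is light. Then
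\[
g(j,k)=[j_{x+1}<n]\;g(\sigma_xj,\sigma_xk).
\]
\end{lemma}

\begin{proof}
We apply \eqref{eq:lead} to the pair $(j,\sigma_xk)$, whose column at $x$ has $n$ above a light letter. Bond $x-1$ is not of type (a) or (b), because the upper letter at $x$ is heavy. It is not of type (c), because the lower letter at $x$ is light. So each term with $i\neq x$ leaves this column in place, and is the value of $g$ at a blocked pair. The terms with $i=x$ give the stated identity.
\end{proof}

To solve \eqref{eq:lead} we translate it into linear algebra. As usual, hopping particles with exclusion are modeled by an exterior power. The hyperplanes below are the osculating hyperplanes of a rational normal curve, which are familiar from Schubert calculus \cite{EH}.

Let $r$ range over a finite set. For each $r$, let $P_r$ be the space of polynomials in $y$ of degree less than $L_r$, where $L_r\ge1$, and let $0\le p_r,p_r'\le L_r$. Set
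\[
\cX=\bigotimes_r\Lambda^{p_r}P_r,\qquad\cY=\bigotimes_r\Lambda^{p'_r}P_r .
\]
The derivative $\partial=d/dy$ acts on $\cX$ and $\cY$ by the Leibniz rule. For $z\in\C$, let $K_{r,z}\subset P_r$ be the hyperplane of polynomials vanishing at $z$. Let $\cX_{r,z}\subseteq\cX$ and $\cY_{r,z}\subseteq\cY$ be the subspaces obtained by replacing $P_r$ with $K_{r,z}$ in the $r$th factor.

\begin{lemma}\label{lem:rigid}
Suppose $\sum_rp_r=\sum_rp'_r$. Let $G:\cX\to\cY$ be a linear map such that $G\partial=\partial G$ and $G\cX_{r,0}\subseteq\cY_{r,0}$ for all $r$. If $p_r=p'_r$ for all $r$, then $G$ is a scalar. Otherwise $G=0$.
\end{lemma}

\begin{proof}
The map $G$ commutes with $e^{-z\partial}$, which substitutes $y-z$ for $y$. Therefore $G\cX_{r,z}\subseteq\cY_{r,z}$ for all $r$ and $z$.

For each $r$, choose a monic polynomial $\pi_r$ of degree $L_r-p_r$ with distinct roots. The intersection $V_r$ of the hyperplanes $K_{r,z}$, over the roots $z$ of $\pi_r$, has basis $\pi_r,y\pi_r,\dots,y^{p_r-1}\pi_r$. Let
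\[
\omega=\bigotimes_r\big(\pi_r\wedge y\pi_r\wedge\dots\wedge y^{p_r-1}\pi_r\big).
\]
Then $\omega\in\cX_{r,z}$ whenever $\pi_r(z)=0$, so $G\omega$ lies in the intersection of the corresponding spaces $\cY_{r,z}$. The evaluations at the roots of $\pi_r$ are linearly independent on $P_r$. Choosing a basis of $P_r$ adapted to them, we see that this intersection is $\bigotimes_r\Lambda^{p'_r}V_r$. Thus
\begin{equation}\label{eq:omega}
G\omega\in\bigotimes_r\Lambda^{p'_r}V_r,\qquad\text{where }\dim V_r=p_r .
\end{equation}

We claim that the vectors $\omega$ span $\cX$. It suffices to consider one factor, so we drop the index $r$ and write $L'$ for $L_r$. Identify $\Lambda^pP$ with the alternating polynomials in $y_1,\dots,y_p$ of degree less than $L'$ in each variable. Dividing by the Vandermonde determinant identifies it with the symmetric polynomials of degree at most $L'-p$ in each variable, and turns $\omega$ into $\pi(y_1)\cdots\pi(y_p)$. By polarization, these products span the whole space as $\pi$ ranges over all polynomials of degree at most $L'-p$. The scalar multiples of monic polynomials of degree $L'-p$ with distinct roots are dense among such $\pi$. This proves the claim.

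If $p_r\neq p'_r$ for some $r$, then $p'_r>p_r$ for some $r$, because the sums agree. In this case \eqref{eq:omega} gives $G\omega=0$ for all $\omega$, so $G=0$.

If $p_r=p_r'$ for all $r$, then \eqref{eq:omega} says that each $\omega$ is an eigenvector of $G$. Its eigenvalue depends continuously on the roots of the $\pi_r$, which range over a connected space, and it takes finitely many values. So it is constant, and $G$ is a scalar.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
A \emph{cell} of a pair is a nonempty maximal arc of sites containing no wall. The \emph{frame} of an unblocked pair $(j,k)$ consists of the following data:
\begin{itemize}
\item the set of walls, and the letters of $k$ at the walls;
\item for each cell and each of $j$ and $k$, the subword of light letters and the subword of heavy letters in that cell.
\end{itemize}
Fix a frame. Suppose that cell $r$ has $L_r$ sites, which we number $1,\dots,L_r$ from left to right, and that it contains $p_r$ light letters of $j$ and $p_r'$ light letters of $k$. Then $\sum p_r=\sum p'_r=\ell$. A pair with this frame is specified by the positions $X=(X_r)$ of the light letters of $j$ and the positions $Y=(Y_r)$ of those of $k$. Here $X_r$ and $Y_r$ are arbitrary subsets of $\{1,\dots,L_r\}$ of sizes $p_r$ and $p'_r$.

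Let $f_a=y^{a-1}/(a-1)!$. Taking wedge products of the $f_a$ in increasing order gives bases $f_X$ of $\cX$ and $f_Y$ of $\cY$. Since $\partial f_a=f_{a-1}$ and $\partial f_1=0$, we have $\partial f_X=\sum f_{X^-}$. The sum is over all ways $X^-$ of moving one element of $X$ one step left, to a free position in the same cell. Similarly we write $Y^+$ for the result of such a move to the right. Define $G:\cX\to\cY$ by
\[
Gf_X=\sum_Yg(X,Y)f_Y .
\]

Consider \eqref{eq:lead} at a pair with the given frame. There are no terms of type (b), since the pair is unblocked. A term of type (c) which moves a light letter onto a wall is zero. So \eqref{eq:lead} becomes
\[
\sum_{X^-}g(X^-,Y)=\sum_{Y^+}g(X,Y^+),
\]
which says that $G\partial=\partial G$. The first site of each cell follows a wall, so Lemma \ref{lem:wall} shows that $g(X,Y)=0$ if $1\in Y_r$ and $1\notin X_r$. Since $K_{r,0}$ is spanned by $f_2,\dots,f_{L_r}$, this says that $G\cX_{r,0}\subseteq\cY_{r,0}$.

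By Lemma \ref{lem:rigid}, $g(X,Y)=0$ unless $X=Y$, and $g(X,X)$ depends only on the frame. Hence $g$ is supported on flat pairs. In particular $a_0=0$, so $g=\psi$ on flat pairs. Exchanging a light column with an adjacent heavy column which is not a wall preserves the frame, so it preserves $g$. The exchange of a light column with a wall preserves $g$ by Lemma \ref{lem:wall}.
\end{proof}

\section{Removing the light species: the proof of Proposition \ref{prop:reduce}}\label{sec:reduce}

Let $\rho$ be the rotation which moves the last column of a sequence to the front. Rotation commutes with $D$, preserves admissibility, and has finite order. So the space of admissible solutions of $D\psi=\theta\psi$ is spanned by solutions which satisfy
\begin{equation}\label{eq:rot}
\psi(\rho u)=\zeta\,\psi(u)\quad\text{for all pairs }u,
\end{equation}
for some root of unity $\zeta$.

It is enough to prove the conclusion of Theorem \ref{thm:theta} for these solutions. Indeed, that conclusion forces $\zeta=1$, because $\rho$ permutes the pairs $(j,\bar j)$, and then every admissible solution satisfies \eqref{eq:rot}. We therefore assume \eqref{eq:rot} from now on.

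Let $h=L-\ell$. Reading a flat pair from site $1$ to site $L$, we obtain a sequence $\alpha$ of $\ell$ light columns and a sequence $\beta$ of $h$ heavy columns. Any two shuffles of $\alpha$ and $\beta$ are related by exchanges of adjacent light and heavy columns. By Proposition \ref{prop:flat}, we may thus write $g=g(\alpha,\beta)$. Applying \eqref{eq:rot} to a shuffle which ends in a light column, and then to one which ends in a heavy column, we find
\begin{equation}\label{eq:rot2}
g(\rho\alpha,\beta)=g(\alpha,\rho\beta)=\zeta\,g(\alpha,\beta).
\end{equation}

We now regard $\alpha$ as a pair on a ring with $\ell$ sites, and $\beta$ as a pair on a ring with $h$ sites. Formula \eqref{eq:D} defines operators $D_i^\alpha$ for $i\in\Z/\ell\Z$ and $D_i^\beta$ for $i\in\Z/h\Z$, acting on the first and second argument of $g$. Let $D^\alpha$ and $D^\beta$ be their sums. Operators acting on different arguments commute.

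After we subtract $n-1$ from each letter, $\beta$ becomes a pair for the splitting of species $1$ in the sector $(m_n,\dots,m_{N+1})$. For each $\alpha$, the function $g(\alpha,\cdot)$ is admissible for this smaller problem.

\begin{lemma}\label{lem:sum}
Let $\kappa=c\ell+h-c$ and $\nu=\kappa-\ell$. Then $\nu>0$, and
\begin{equation}\label{eq:sum}
c\ell\,(D^\alpha-D^\alpha_\ell)\,g+\nu D^\beta g=\kappa\theta\,g .
\end{equation}
\end{lemma}

\begin{proof}
We have $\nu=(c-1)\ell+(h-c)$, and $h-c\ge m_{n+1}>0$. So $\nu>0$.

Fix $\alpha$ and $\beta$, and suppose first that the last column of $\beta$ is a wall. Let $b\geq0$ be the number of columns of $\beta$ before its first wall. Consider the $\binom{\ell+b}{\ell}$ flat pairs which consist of a shuffle of $\alpha$ with these $b$ columns, followed by the rest of $\beta$. We sum the equation $D\psi=\theta\psi$ over these pairs, and group the terms according to the two columns at each bond.

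\emph{One light and one heavy column.} Suppose $(j,k)$ has a heavy column at $i$ and a light column at $i+1$. By \eqref{eq:D},
\[
(D_i\psi)(j,k)=\psi(\sigma_ij,k)\qquad\text{and}\qquad(D_i\psi)(\sigma_ij,\sigma_ik)=-\psi(\sigma_ij,k).
\]
If the heavy column is a wall, then $(\sigma_ij,k)$ is blocked and both quantities vanish. If it is not a wall, then the two pairs $(j,k)$ and $(\sigma_ij,\sigma_ik)$ either both occur in our sum or both do not. So these bonds contribute nothing in total.

\emph{Two light columns.} At such a bond, every pair appearing in \eqref{eq:D} is flat, so $\psi$ may be replaced by $g$. For $1\le i<\ell$, the columns $i$ and $i+1$ of $\alpha$ are adjacent in $\binom{\ell+b-1}{b}$ of the shuffles, which is a fraction $\ell/(\ell+b)$ of them. Each time, they contribute $(D_i^\alpha g)(\alpha,\beta)$. Bond $\ell$ of $\alpha$ never occurs, because site $L$ is a wall.

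\emph{Two heavy columns.} Again $\psi$ may be replaced by $g$. Each of the bonds $0,1,\dots,b$ of $\beta$ occurs in a fraction $b/(\ell+b)$ of the shuffles, and every other bond of $\beta$ occurs in all of them. Each time bond $i$ occurs, it contributes $(D_i^\beta g)(\alpha,\beta)$.

Dividing by the number of shuffles and multiplying by $\ell+b$, we obtain the following identity at $(\alpha,\beta)$:
\begin{equation}\label{eq:onewall}
\ell\,(D^\alpha-D^\alpha_\ell)\,g+(\ell+b)\,D^\beta g-\ell\sum_{i=0}^{b}D^\beta_ig=(\ell+b)\,\theta g .
\end{equation}

Now let $\beta$ be arbitrary. For each wall $x$ of $\beta$, let $b_x$ be the number of columns strictly between $x$ and the next wall in cyclic order. Rotating $x$ to the last position and using \eqref{eq:rot2}, we see that \eqref{eq:onewall} holds at $(\alpha,\beta)$ with $b=b_x$ and with the sum taken over $x\le i\le x+b_x$. We add these $c$ identities. Each bond of $\beta$ appears in exactly one of the sums, and $\sum_x(\ell+b_x)=\kappa$. The result is \eqref{eq:sum}.
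\end{proof}

Equation \eqref{eq:sum} singles out one bond of $\alpha$, whereas $g$ treats all of these bonds alike. Comparing the two facts will give a separate relation for each bond.

\begin{lemma}\label{lem:each}
The function $D_i^\alpha g$ does not depend on $i$, and for all $i$,
\begin{equation}\label{eq:each}
c\ell(\ell-1)\,D_i^\alpha g=(\kappa\theta-\nu D^\beta)\,g .
\end{equation}
\end{lemma}

\begin{proof}
Let $(Rf)(\alpha,\beta)=f(\rho\alpha,\beta)$. Then $R$ commutes with $D^\alpha$ and $D^\beta$, and $RD_i^\alpha=D_{i-1}^\alpha R$. By \eqref{eq:rot2}, $Rg=\zeta g$.

By \eqref{eq:sum}, $D_\ell^\alpha g$ is a linear combination of $g$, $D^\alpha g$, and $D^\beta g$. Hence $R^aD_\ell^\alpha g=\zeta^aD_\ell^\alpha g$ for all $a\geq 0$. We also have $R^aD_\ell^\alpha g=\zeta^aD_{\ell-a}^\alpha g$. So all the $D_i^\alpha g$ are equal, and \eqref{eq:sum} becomes \eqref{eq:each}.
\end{proof}

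The two rows of $\alpha$ are both words in the sector $(m_1,\dots,m_{n-1})$. For fixed $\beta$, we may therefore view a function of $\alpha$ as a square matrix $C$, and then $D_i^\alpha C=e_iC-Ce_i$.

\begin{lemma}\label{lem:commute}
Let $C$ be a square matrix whose rows and columns are indexed by the words in one sector.
\begin{enumerate}
\item If $e_iC-Ce_i=0$ for all $i$, then $C$ is a scalar.
\item If $e_iC-Ce_i=C$ for all $i$, then $C=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By bubble sort, some product $E$ of sorting operators sends every word to the weakly decreasing word $w$. Then $Cw=CEw=ECw$ is a multiple of $w$. By irreducibility, every word is obtained from $w$ by sorting operators, and these commute with $C$. So $C$ is a scalar.

(2) Recall that $e_i^2=e_i$. Multiplying the relation on the left by $e_i$ gives $e_iCe_i=0$. Multiplying it on the right by $e_i$ then gives $2Ce_i=e_iCe_i=0$. Hence $e_iC=C$ for all $i$. Each column of $C$ is therefore supported on words $w$ with $w_i\ge w_{i+1}$ at every bond of the ring, that is, on constant words. If the sector has at least two species, there are no such words, so $C=0$. If it has only one, then $e_i=1$, and the relation itself says that $C=0$.
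\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
We first show that $D_i^\alpha g=0$ for all $i$. This is clear if $\ell=1$, so assume $\ell\ge2$. Set
\[
T=\frac{\kappa\theta-\nu D^\beta}{c\ell(\ell-1)} .
\]
By Lemma \ref{lem:each}, $D_i^\alpha g=Tg$. Since $T$ commutes with $D_i^\alpha$, we get $(D_i^\alpha)^ag=T^ag$ for all $a\geq0$. The commutator with an idempotent satisfies $(D_i^\alpha)^3=D_i^\alpha$, and so $T^3g=Tg$. We can thus write $g=g_0+g_1+g_{-1}$, where
\[
g_0=(1-T^2)g,\qquad g_{\pm1}=\tfrac12(T^2\pm T)g,
\]
and we have
\[
D_i^\alpha g_\epsilon=Tg_\epsilon=\epsilon\,g_\epsilon\qquad\text{for all }i\text{ and }\epsilon\in\{0,1,-1\}.
\]

By Lemma \ref{lem:commute}(2), $g_1=0$. The equation $Tg_{-1}=-g_{-1}$ can be written as
\[
D^\beta g_{-1}=\frac{\kappa\theta+c\ell(\ell-1)}{\nu}\;g_{-1},
\]
and the constant here is strictly positive. Moreover, $g_{-1}$ is obtained from $g$ by a polynomial in $D_1^\alpha$, which acts only on the first argument. So each function $g_{-1}(\alpha,\cdot)$ is admissible. By the hypothesis of Proposition \ref{prop:reduce}, these functions are all zero. Hence $g=g_0$, and $D_i^\alpha g=0$ as claimed.

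Now Lemma \ref{lem:commute}(1) shows that
\[
g(\alpha,\beta)=[\text{the two rows of }\alpha\text{ are equal}]\;\chi(\beta)
\]
for some function $\chi$, which is nonzero and admissible. By \eqref{eq:sum}, $D^\beta\chi=(\kappa\theta/\nu)\chi$. We apply the hypothesis once more. It shows that $\theta=0$, and that $\chi$ takes one and the same nonzero value on all $\beta$ whose lower row is the merged version of the upper row.

Finally, let $j\in W$. The pair $(j,\bar j)$ is flat, the two rows of its light part are equal, and its heavy part has the form just described. Since $\psi=g$ on flat pairs, $\psi(j,\bar j)$ equals this nonzero value of $\chi$.
\end{proof}

\section{The partially asymmetric process: the proof of Corollary \ref{cor:t}}\label{sec:t}

Admissibility does not involve the parameter $t$, so we can transfer our results from $t=0$ to generic $t$.

\begin{proof}[Proof of Corollary \ref{cor:t}]
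The equation $M(t)\psi=\psi\bM(t)$ is a linear system in those entries of $\psi$ which admissibility allows to be nonzero, and its coefficients lie in $\Z[t]$. By Theorem \ref{thm:main}, its solution space at $t=0$ has dimension one. Rank cannot increase under specialization, so its solution space over $\Q(t)$ has dimension at most one. Outside the zeros of a suitable nonzero minor, the solution space at $t$ has the same dimension as the solution space over $\Q(t)$.

If this dimension is zero, there is nothing more to prove for such $t$. Otherwise, choose a solution $\psi(t)$ whose entries lie in $\Q[t]$ and have no common factor. Then $\psi(0)$ is nonzero, so it is a nonzero multiple of $\Psi$. By Theorem \ref{thm:inj}, some maximal minor of $\psi(t)$ does not vanish at $t=0$. So $\psi(t)$ is injective outside the zeros of this minor.

We have excluded only the zeros of finitely many nonzero polynomials in $\Q[t]$. The value $t=0$ need not be excluded, by Theorems \ref{thm:main} and \ref{thm:inj}.
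\end{proof}

\begin{remark}
Conjugation matrices for the partially asymmetric process were constructed in \cite{AAMP2}. For $n=1$ and $n=N$, they come from deforming the operators $a_{j_ik_i}$ of the TASEP without changing which ones are zero \cite[Section 3.1]{AAMP2}, so they are admissible. The case $n=N$ is the recursion of \cite{PEM}, which Martin \cite{Martin} realized as a queue in which customers may refuse service. For generic $t$, Corollary \ref{cor:t} characterizes these matrices and shows that they are injective.
\end{remark}

\begin{remark}
Some values of $t$ must be excluded from Corollary \ref{cor:t}. Take $t=1$ and $N=n=2$. Any matrix which is invariant under all permutations of the sites then intertwines the two processes. The indicator function of the pairs $(j,\bar j)$ and the indicator function of the unblocked pairs are two linearly independent admissible solutions. We do not know whether any value with $0<t<1$ has to be excluded.
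\end{remark}

\end{document}
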